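\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{noitemsep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\defini}{\textbf}
\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}

\title{Strict monotonicity of percolation thresholds\\ without disjoint lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a quasi-transitive quotient of a quasi-transitive graph has a strictly larger bond percolation threshold. Let a group $\Gamma$ act on a graph $\G$ by automorphisms, with $\G$ and $\G/\Gamma$ quasi-transitive and $p_c(\G)<1$. Then $p_c(\G)<p_c(\G/\Gamma)$ if and only if $\Gamma$ moves some vertex that lies on a bi-infinite self-avoiding path. The criterion extends to weak covering maps, and to the uniqueness parameter $p_u$ when the fibres are finite.

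We also show that the disjoint tree-lifting assumption can be removed from the theorem of Martineau and Severo as soon as one of the two graphs is quasi-transitive, and that it cannot be removed for general graphs of bounded degree. This settles three questions of these authors.
\end{abstract}

\section{Introduction}

In Bernoulli bond percolation of parameter $p$ on a graph $\G$, every edge is independently declared open with probability $p$. The connected components formed by the open edges are called \defini{clusters}, and infinite ones appear at the \defini{critical parameter} $p_c(\G)$. Suppose that $\G$ is \defini{quasi-transitive}, meaning that its automorphism group has finitely many orbits of vertices. Then there is a second threshold, the \defini{uniqueness parameter} $p_u(\G)$, above which there is exactly one infinite cluster.

Benjamini and Schramm \cite{BS} showed that $p_c(\G)\le p_c(\G/\Gamma)$ whenever a group $\Gamma$ acts on $\G$ by automorphisms. They asked whether the inequality is strict when $\Gamma\neq\{1\}$ acts freely, both graphs are quasi-transitive and $p_c(\G)<1$. Martineau and Severo \cite{MS} proved that it is, by means of a theorem on more general maps.

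\paragraph{Setting of \cite{MS}} A map $\pi:V(\G)\to V(\Hh)$ is a \defini{weak covering map} if it is 1-Lipschitz and, for every $x$, each neighbour of $\pi(x)$ is the image of a neighbour of $x$. Paths and trees of $\Hh$ can then be lifted through any preimage of one of their vertices or edges. We call two distinct vertices with the same image \defini{twins}. The map has \defini{tame fibres} if every vertex has a twin within bounded distance. It has the \defini{disjoint tree-lifting property} if, given twins $x,y$, every subtree of $\Hh$ containing $\pi(x)$ has two vertex-disjoint lifts, one through $x$ and one through $y$.

\medskip

Theorem~2.1 of \cite{MS} states that, for graphs of bounded degree with $p_c(\G)<1$, a map with these three properties forces $p_c(\G)<p_c(\Hh)$.\footnote{We use the numbering of the 2018 arXiv version of \cite{MS}.} Martineau, Poudevigne and Rax \cite{MPR} later gave a proof by couplings. Liu, Xiang and Zou \cite{LXZ} extended the result to weighted graphs, under the same three assumptions. Disjoint tree-lifting is what freeness of the action provides, and Section~3 of \cite{MS} asks in three ways whether it is needed.

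\begin{question}[Martineau--Severo]\label{q:ms}
\leavevmode
\begin{enumerate}
\item Let $\G$ and $\G/\Gamma$ be quasi-transitive, and suppose that no vertex is fixed by the whole of $\Gamma$. Does $p_c(\G)<1$ imply $p_c(\G)<p_c(\G/\Gamma)$? If $\Gamma$ is finite, is the same true for $p_u$?
\item Let $\pi$ be a weak covering map with tame fibres between graphs of bounded degree. Does $p_c(\G)<1$ imply $p_c(\G)<p_c(\Hh)$?
\item Let $\pi$ be a weak covering map between quasi-transitive graphs, with tame fibres of bounded diameter. Does $p_u(\G)<1$ imply $p_u(\G)<p_u(\Hh)$?
\end{enumerate}
\end{question}

We prove that the answers are yes, no and yes. The second answer becomes yes if either graph is quasi-transitive. If both are, we find all the cases of equality.

The difficulty is that two lifts of a path may merge, so that a closed edge need not have a usable second copy. We rely on a weaker fact: the exploration of \cite{BS} never looks at two lifts of the same edge. If two such lifts both lie on paths to a target, then in some configuration they act in series or in parallel, and the exploration overlooks a connection. When the graph is 2-connected, we exploit this through differential inequalities in the manner of Aizenman and Grimmett \cite{AG}. When it has cut vertices, paths cannot be rerouted locally, and we count instead the infinite branches that the exploration overlooks.

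For strict inequalities between connective constants under quotients, see \cite{GL}.

\section{Definitions and results}

\paragraph{Convention} Graphs are simple, connected and locally finite. Paths are self-avoiding. A set of vertices is identified with the subgraph it induces, and $B_r(x)$ is the ball of radius $r$ around $x$. A vertex $x$ of $\G$ lies \defini{over} a vertex or a subset of $\Hh$ if $\pi(x)$ equals it or belongs to it. Percolation always means bond percolation.

\medskip

The \defini{core} $\X^\circ$ of a graph $\X$ is the set of vertices that lie on a bi-infinite path. For an infinite quasi-transitive graph, it is what remains after pruning pendant pieces of bounded size (Lemma~\ref{lem:core}). An infinite transitive graph equals its core. Since bi-infinite paths can be lifted, every weak covering map satisfies
\begin{equation}\label{eq:corelift}
\pi^{-1}(\Hh^\circ)\subset \G^\circ .
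\end{equation}

Say that $\pi$ has \defini{dense twins} if, for some $R$, every ball of radius $R$ in $\G$ contains two twins that belong to $\G^\circ$. Say that a graph is \defini{uniformly 2-connected} if for every $r$ there is $N$ such that every ball of radius $r$ is contained in a 2-connected subgraph with at most $N$ vertices.

\begin{thm}\label{thm:main}
Let $\pi:V(\G)\to V(\Hh)$ be a weak covering map with tame fibres between graphs of bounded degree, with $p_c(\G)<1$. Then $p_c(\G)<p_c(\Hh)$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item at least one of $\G$ and $\Hh$ is quasi-transitive;
\item at least one of $\G$ and $\Hh$ is uniformly 2-connected;
\item the fibres have bounded cardinality;
\item $\pi$ has the disjoint tree-lifting property.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, one may assume dense twins instead of tame fibres.
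\end{thm}

Case (d) is the theorem of \cite{MS}, which our argument also covers. Some assumption beyond tameness is necessary.

\begin{thm}\label{thm:counter}
There are graphs $\G$ and $\Hh$ of bounded degree and a weak covering map $\pi:V(\G)\to V(\Hh)$ with tame and finite fibres such that $p_c(\G)=p_c(\Hh)<1$.
\end{thm}

When both graphs are quasi-transitive, no assumption on the map is needed to decide between equality and strict inequality.

\begin{coro}\label{coro:iff}
Let $\pi:V(\G)\to V(\Hh)$ be a weak covering map between quasi-transitive graphs, with $p_c(\G)<1$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $p_c(\G)=p_c(\Hh)$;
\item $\G^\circ$ and $\Hh^\circ$ are isomorphic;
\item $\pi$ is injective on $\G^\circ$.
\end{enumerate}
If they fail, then $p_c(\G)<p_c(\Hh)$.
\end{coro}

\begin{coro}\label{coro:group}
Let a group $\Gamma$ act on $\G$ by automorphisms. Assume that $\G$ and $\G/\Gamma$ are quasi-transitive and that $p_c(\G)<1$. Then $p_c(\G)<p_c(\G/\Gamma)$ if and only if some element of $\Gamma$ moves some vertex of $\G^\circ$.
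\end{coro}

The same criterion governs $p_u$. Theorems~2.4 and~2.5 of \cite{MS} assume that the fibres have bounded diameter, whereas we only need them to be finite.

\begin{thm}\label{thm:pu}
Let $\pi:V(\G)\to V(\Hh)$ be a weak covering map with finite fibres between infinite quasi-transitive graphs. Then $p_u(\G)\le p_u(\Hh)$. If $p_u(\G)<1$, then equality holds if and only if $\pi$ is injective on $\G^\circ$.
\end{thm}

If $\Hh$ is infinite and quasi-transitive and no fibre is a singleton, then \eqref{eq:corelift} shows that $\pi$ is not injective on $\G^\circ$. Parts 1 and 3 of Question~\ref{q:ms} thus have positive answers.

\paragraph{Structure of the paper} Section~\ref{sec:hyp} comments on the assumptions. In Section~\ref{sec:main}, we deduce Theorem~\ref{thm:main} from Propositions~\ref{prop:cells} and~\ref{prop:gates}, which are proved in Sections~\ref{sec:cells} and~\ref{sec:gates}. The counterexample is built in Section~\ref{sec:counter}, which can be read on its own. Section~\ref{sec:coro} deals with the corollaries and Section~\ref{sec:pu} with $p_u$.

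\section{On the hypotheses of our results}\label{sec:hyp}

In the example behind Theorem~\ref{thm:counter}, the cardinality of the fibres can be made to grow as slowly as one wishes with the distance to a fixed vertex. Case (c) of Theorem~\ref{thm:main} is therefore sharp.

Two examples from \cite{MS} show that Corollary~\ref{coro:iff} needs both graphs to be quasi-transitive. One is the projection to $\Z^2$ of two copies of $\Z^2$ joined by an edge. The other is the quotient of $\Z^2$ by the reflection $(x,y)\mapsto(x,1-y)$. In both, every fibre has two points and the thresholds agree. They also show that, in Theorem~\ref{thm:main}(a), twins must be dense and not merely present. As for Theorem~\ref{thm:pu}, Section~3 of \cite{MS} gives maps with infinite fibres for which $p_u(\Hh)<p_u(\G)<1$.

Unlike those of \cite{MS}, our results are proved for bond percolation only, and Corollary~\ref{coro:iff} is false for site percolation. Indeed, obtain $\Hh$ from $\Z^2$ by adding, for every edge, one vertex adjacent to its two endpoints. Obtain $\G$ by adding two such vertices. The natural map is not injective on $\G^\circ=\G$, yet both graphs have the site threshold of $\Z^2$. We leave the following open.

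\begin{question}
For maps with tame fibres, does Theorem~\ref{thm:main}(a) hold for site percolation?
\end{question}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In Sections~\ref{sec:main}--\ref{sec:gates}, $\pi$ is a weak covering map between infinite graphs $\G$ and $\Hh$ of degree at most $\Delta$.

\paragraph{Notation} We treat the assumptions on $\G$ and on $\Hh$ in parallel. The pair $(\X,\varphi)$ stands for either $(\G,\mathrm{id})$ or $(\Hh,\pi)$. In both cases, $\varphi:V(\G)\to V(\X)$ is a weak covering map. The word ``twin'' always refers to $\pi$.

\medskip

Two distinct edges of $\G$ are \defini{twins} if they are lifts of the same edge of $\Hh$. Given a set of vertices $Z$ and $y\notin Z$, a \defini{route} from $y$ to $Z$ is a path that starts at $y$ and meets $Z$ exactly at its last vertex. Two routes $\gamma,\gamma'$ from $y$ to $Z$, possibly equal, are \defini{twin routes} if there are twin edges $e\in\gamma$ and $e'\in\gamma'$.

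An \defini{$N$-cell} is a triple $(K,a,b)$, where $K$ is a connected set of at most $N$ vertices of $\X$ and $a\ne b$ belong to $K$, with the following property. For every $y\in\varphi^{-1}(a)$, the set $\varphi^{-1}(K)$ contains twin routes of length at most $N$ from $y$ to $\varphi^{-1}(b)$, and the same holds with $a$ and $b$ exchanged.

Say that $\X$ \defini{has enough cells} if the following holds for some $N$. For every finite path $\gamma$ in $\X$ and every $u\in\gamma$ at distance more than $N$ from both ends of $\gamma$, there is an $N$-cell $(K,a,b)$ such that $u\in K$ and $a,b$ are the first and last vertices of $\gamma$ in $K$.

A vertex $z$ is a \defini{gate} if $\X\setminus\{z\}$ has at least two infinite components. These components are the \defini{branches} at $z$. Finally, we consider the following condition.
\begin{itemize}
\item[(T)] For some $R$, every ball of radius $R$ in $\G$ contains twin edges $e,e'$ such that $\varphi(e)$ and $\varphi(e')$ are edges of $\X^\circ$.
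\end{itemize}

\begin{prop}\label{prop:cells}
Assume that $\X$ has enough cells. If $p_c(\Hh)<1$, then $p_c(\G)<p_c(\Hh)$. If $(\X,\varphi)=(\Hh,\pi)$, then moreover for every $\eps\in(0,\frac12)$ there are $c,\delta>0$ such that
\begin{equation}\label{eq:gain}
\Pp_p\big[x\lr\pi^{-1}(B)\big]\ge c\,\Pp_{p+\delta}\big[\pi(x)\lr B\big]
\end{equation}
for all $p\in[\eps,1-\eps]$, $x\in V(\G)$ and $B\subset V(\Hh)$.
\end{prop}

\begin{prop}\label{prop:gates}
Assume that $\X$ is quasi-transitive and has a gate, and that \textup{(T)} holds. If $p_c(\Hh)<1$, then $p_c(\G)<p_c(\Hh)$.
\end{prop}

The next four lemmas show that one of these propositions always applies.

\begin{lemma}\label{lem:core}
Let $\X$ be quasi-transitive or uniformly 2-connected. There is $M$ such that every component of $\X\setminus\X^\circ$ has at most $M$ vertices and exactly one neighbour in $\X^\circ$. The cut vertices of $\X^\circ$ are the gates of $\X$. If there are none, then $\X^\circ$ is uniformly 2-connected.
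\end{lemma}

In particular, the core is non-empty and contains every path whose ends it contains. It also contains every vertex that has at least $M$ vertices on each side of it along some path.

\begin{proof}
Call a finite component of $\X\setminus\{w\}$ a pocket at $w$. By Menger's theorem and compactness, a vertex is outside $\X^\circ$ if and only if it lies in a pocket. Under either assumption, pockets have bounded size.

Let $F$ be a maximal pocket, at $w$. Suppose that $w$ lies in a pocket $F'$ at $w'$. An infinite path started at $w$ avoids $F$ and contains $w'$. So $w'\notin F$, whence $F\cup\{w\}\subset F'$, against maximality. Thus $w\in\X^\circ$, which proves the first assertion.

The components of $\X^\circ\setminus\{z\}$ are now the traces of the infinite components of $\X\setminus\{z\}$, which gives the second assertion. For the third, only the quasi-transitive case needs an argument. Any two edges of a 2-connected graph lie on a common cycle, so every ball of $\X^\circ$ lies in a finite union of cycles through one edge. Such a union is 2-connected, and there are finitely many balls of each radius up to automorphism.
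\end{proof}

\begin{lemma}\label{lem:T}
Let $\X$ be quasi-transitive or uniformly 2-connected. If $\pi$ has tame fibres or dense twins, then \textup{(T)} holds.
\end{lemma}

\begin{proof}
Suppose first that $\X=\G$. We check that tame fibres imply dense twins. Let $x\in\G^\circ$ be the midpoint of a path of length $2M$ in $\G^\circ$. If this path contains no twins, then its image is a path. Lifting that image through a nearby twin $y$ of $x$ shows that $y\in\G^\circ$. In both cases there are twins of $\G^\circ$ close to $x$.

Now take twins in $\G^\circ$, and lift one infinite path of $\Hh$ from each of them. The two lifts stay in $\G^\circ$, and their first edges are twins.

Suppose next that $\X=\Hh$. For any weak covering map, we claim that
\begin{equation}\label{eq:pocket}
\text{if $y\in\G^\circ$ is not over $\Hh^\circ$, then $B_{3M+1}(y)$ contains twins over $\Hh^\circ$.}
\end{equation}
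Let $F$ be the component of $\pi(y)$ in $\Hh\setminus\Hh^\circ$, and let $w$ be its neighbour. Every vertex over $F$ is within distance $M$ of $\pi^{-1}(w)$. Follow a bi-infinite path from $y$, in both directions, for as long as it stays over $F$. If it reaches a vertex $y'$ with $d(y,y')=2M+1$, then $B_M(y)$ and $B_M(y')$ contain distinct vertices over $w$. Otherwise, it leaves $\pi^{-1}(F)$ through two distinct vertices over $w$, both in $B_{2M+1}(y)$. This proves \eqref{eq:pocket}.

Under either assumption on $\pi$, all balls of some fixed radius therefore contain twins over $\Hh^\circ$. It remains to lift an edge of $\Hh^\circ$ from both twins.
\end{proof}

\begin{lemma}\label{lem:route}
Let $P$ be a connected subgraph that avoids $Z$ and contains a vertex $y$ and an edge $e$. Let $Q\ni e$ be a path with both ends in $Z$, or a cycle that meets $Z$. Then $P\cup Q$ contains a route from $y$ to $Z$ through $e$.
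\end{lemma}

\begin{proof}
Let $Q'$ be the longest subpath of $Q$ that contains $e$ and avoids $Z$. Follow a path in $P$ from $y$ until it first hits $Q'$. Then follow $Q$, in the direction that crosses $e$, until $Z$ is reached.
\end{proof}

\begin{lemma}\label{lem:enough}
\textup{(i)} If $\X$ is quasi-transitive or uniformly 2-connected, has no gate, and \textup{(T)} holds, then $\X$ has enough cells.

\textup{(ii)} In cases \textup{(c)} and \textup{(d)} of Theorem~\ref{thm:main}, $\Hh$ has enough cells.
\end{lemma}

\begin{proof}
Let $\gamma$ be a path and let $u\in\gamma$ be far from its ends. In each case we define a set $K\ni u$, and let $a,b$ be the first and last vertices of $\gamma$ in $K$. The sizes of all sets and routes below are bounded independently of $\gamma$ and $u$, so that any large $N$ will do. The arguments are symmetric in $a$ and $b$.

(i) By Lemma~\ref{lem:core}, we have $u\in\X^\circ$, and some 2-connected $K_0\subset\X^\circ$ of bounded size contains $B_{R+1}(u)\cap\X^\circ$. Set $K:=K_0\cup B_{R+1}(u)$. For large $N$, the path $\gamma$ meets $K$ only in the core, so $a,b\in K_0$. Both have a neighbour outside $K$. Hence they lie outside $B_R(u)$, and in particular $a\neq b$.

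Given $y\in\varphi^{-1}(a)$, lift from $y$ a path joining $a$ to $u$ in $K_0\setminus\{b\}$, and call its last vertex $y'$. Let $P$ be the union of this lift and $B_R(y')$. Then $\varphi(P)\subset K\setminus\{b\}$, and $P$ contains twin edges $e,e'$ whose images are edges of $K_0$. Some cycle of $K_0$ passes through $\varphi(e)$ and $b$. Lift its two arcs from $\varphi(e)$ to $b$, starting from the endpoints of $e$. This gives a path or cycle $Q\ni e$ to which Lemma~\ref{lem:route} applies with $Z=\varphi^{-1}(b)$. Doing the same for $e'$, we get twin routes.

(ii) Let $R$ be the constant of tameness. We claim that there is $\rho=\rho(u)\geq1$, bounded uniformly in $u$, with the following property. For every $y'$ over $u$, every geodesic of length $\rho$ from $u$ has two lifts that start in $B_\rho(y')$ and end at distinct vertices.

In case (d), take $\rho=R$. In case (c), let $k$ bound the cardinality of the fibres. For some $\rho=3^iR$ with $i\le k^2$, no distance between two vertices over $u$ belongs to $(\rho,3\rho]$. Lift the geodesic from $y'$, move to a twin within distance $R$ of the last vertex, and lift the geodesic backwards from there. We arrive over $u$ within distance $2\rho+R\le3\rho$ of $y'$, hence within distance $\rho$. This proves the claim.

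Set $K:=B_{\rho+1}(u)$, so that $a$ and $b$ are distinct and at distance $\rho+1$ from $u$. Given $y$ over $a$, lift a geodesic from $a$ to $u$ to reach some $y'$. Apply the claim to the first $\rho$ steps of a geodesic from $u$ to $b$. We obtain two twins over a neighbour of $b$, each joined to $y$ by a path of bounded length over $K\setminus\{b\}$. Extending both paths by one edge to $\pi^{-1}(b)$ gives twin routes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $p_c(\Hh)<1$, so that both graphs are infinite. In cases (a) and (b), let $\X$ be the graph that satisfies the assumption. Then (T) holds by Lemma~\ref{lem:T}. If $\X$ has a gate, we are in case (a) and Proposition~\ref{prop:gates} applies. If it has none, or in cases (c) and (d), we conclude by Lemma~\ref{lem:enough} and Proposition~\ref{prop:cells}.
\end{proof}

\section{Proof of Proposition~\ref{prop:cells}}\label{sec:cells}

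\subsection{What the lifted exploration overlooks}

We recall the exploration of \cite{BS}. Enumerate $E(\Hh)$ and $E(\G)$. Consider a configuration on $\G$, a subgraph $\Lambda$ of $\Hh$ and a vertex $x$ over $\Lambda$. The \defini{lifted exploration} of $\Lambda$ from $x$ starts with $L=\{x\}$ and repeats the following step for as long as possible. Take the first untested edge of $\Lambda$ with exactly one endpoint in $\pi(L)$. Test it by querying its first lift that has an endpoint in $L$. If this lift is open, add its other endpoint to $L$.

We also write $L$ for the final set, which may be infinite. The queried open edges form a spanning tree of $L$, the map $\pi$ is injective on $L$, and two twin edges are never both queried. Under $\Pp_p$, the set $\pi(L)$ has the law of the cluster of $\pi(x)$ in $\Lambda$.

The next lemma is the graph case of a classical fact: any three elements of a connected matroid lie in a common circuit or cocircuit, see \cite{Ox}.

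\begin{lemma}\label{lem:sp}
Let $\gamma\ni e$ and $\gamma'\ni e'$ be routes from $y$ to $Z$, with $e\ne e'$. There is a set $W$ of edges of $\gamma\cup\gamma'$, containing neither $e$ nor $e'$, such that one of the following holds.
\begin{itemize}[leftmargin=5em]
\item[\textup{Series:}] $W\cup\{e,e'\}$ is a route from $y$ to $Z$.
\item[\textup{Parallel:}] $W\cup\{e\}$ and $W\cup\{e'\}$ each contain such a route, but $W$ does not.
\end{itemize}
\end{lemma}

\begin{proof}
Merge $Z$ into a single vertex. If $e'\in\gamma$, then $\gamma$ gives the series case. Otherwise, let $Q$ be the subpath of $\gamma'$ that contains $e'$ and meets $\gamma$ exactly at its two ends. Let $S$ be the segment of $\gamma$ between these ends. If $e\notin S$, then replacing $S$ by $Q$ in $\gamma$ gives a route through $e$ and $e'$. If $e\in S$, then the parallel case holds with $W=(\gamma\cup Q)\setminus\{e,e'\}$.
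\end{proof}

\begin{lemma}\label{lem:miss}
Let $F$ be a set of edges containing twin routes $\gamma,\gamma'$ from $y$ to $Z$. Fix the states of the edges outside $F$, and consider any lifted exploration. There is a configuration on $F$, with all its open edges in $\gamma\cup\gamma'$, such that $F$ contains an open route from $y$ to $Z$ and every such route has an edge that is never queried.
\end{lemma}

\begin{proof}
In the series case, open exactly $W\cup\{e,e'\}$. In the parallel case, first open exactly $W$. One of $e,e'$ is then never queried, and opening it does not change the course of the exploration.
\end{proof}

\subsection{Opening and closing cells}

Let $N$ be as in the definition of having enough cells, and let $p\in[\eps,1-\eps]$. Fix a vertex $o$ and a non-empty set of vertices $B$ in $\X$. Call an edge \defini{far} if both its endpoints are at distance more than $N$ from $\{o\}\cup B$. Let $E_0$ be a finite set of far edges. In the rest of this section, ``cell'' means an $N$-cell $(K,a,b)$ such that $K$ contains an endpoint of an edge of $E_0$. There are finitely many cells, and they avoid $\{o\}\cup B$.

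We use the following independent variables. Each edge $e$ has a state $\omega_e$, of parameter $q$ if $e\in E_0$ and $p$ otherwise. Each cell $\kappa$ is marked with probability $\frac12$, and carries a Bernoulli variable $\alpha_\kappa$ of parameter $t$.

Two distinct cells \defini{conflict} if their vertex sets are at distance at most 1. A cell $\kappa=(K,a,b)$ is
\begin{itemize}
\item \defini{selected} if it is marked and conflicts with no marked cell;
\item \defini{sealed} if all edges from $K\setminus\{a,b\}$ to $\X\setminus K$ are $\omega$-closed;
\item \defini{active} if it is selected and sealed, and $\alpha_\kappa=1$.
\end{itemize}
Obtain $\omega^+$ from $\omega$ by opening all the edges inside active cells, and $\omega^-$ by closing them. Let $\mathcal E^\pm$ be the event that $o\lr B$ in $\omega^\pm$, and let $\theta^\pm(q,t)$ be its probability. This is a polynomial in $(q,t)$. Write $\theta(q):=\theta^\pm(q,0)$.

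\begin{lemma}\label{lem:ag}
For every $s\in(0,\frac12]$ there is $\delta\in(0,\frac\eps2]$, depending only on $s,\eps,N,\Delta$, such that $\theta^+(p,s)\ge\theta(p+\delta)$ and $\theta^-(p,s)\le\theta(p-\delta)$.
\end{lemma}

\begin{proof}
We follow the scheme of \cite{AG}; see also \cite{BBR}. Fix a sign, $q\in[\frac\eps2,1-\frac\eps2]$ and $t\le\frac12$. Call an edge $e$ pivotal if $\mathcal E^\pm$ holds when $\omega_e=1$ and fails when $\omega_e=0$. Call a cell $\kappa$ pivotal if changing $\alpha_\kappa$ changes whether $\mathcal E^\pm$ holds. As $\mathcal E^+$ is increasing in $\alpha$ and $\mathcal E^-$ is decreasing in $\alpha$, Russo's formula gives
\[
\partial_q\theta^\pm\le\sum_{e\in E_0}\Pp[e\text{ is pivotal}],\qquad
\pm\,\partial_t\theta^\pm=\sum_\kappa\Pp[\kappa\text{ is pivotal}].
\]
The first bound does not require monotonicity in $\omega$.

Suppose that $e\in E_0$ is pivotal, and let $u$ be an endpoint of $e$. We modify the configuration near $u$ to make a cell pivotal. First set $\alpha_\kappa$ to 0, one cell at a time, for all cells that meet $B_{2N}(u)$. If $e$ stops being pivotal at some step, then the cell just treated is pivotal for one of the two values of $\omega_e$, and we stop.

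Otherwise $e$ is still pivotal, and we set $\omega_e=1$. There is an $\omega^\pm$-open path $\gamma$ from $o$ to $B$, and every such path visits $u$. Take a cell $\kappa=(K,a,b)$ such that $u\in K$ and $a,b$ are the first and last vertices of $\gamma$ in $K$. Make the following changes.
\begin{itemize}
\item Close all edges with exactly one endpoint in $K$, except the edge by which $\gamma$ arrives at $a$ and the edge by which it leaves $b$.
\item Close all edges inside $K$ if the sign is $+$, and open them if it is $-$.
\item Mark $\kappa$, and unmark the cells that conflict with it.
\end{itemize}
We have $K\subset B_{N-1}(u)$. So these changes, like any change of $\omega_e$, affect the selection or sealing only of cells that meet $B_{2N}(u)$. The set of active cells is thus unchanged.

The cell $\kappa$ is now selected and sealed, so $\alpha_\kappa$ decides whether the edges inside $K$ are all open or all closed in $\omega^\pm$. If they are open, then $o\lr B$. If they are closed, then each vertex of $K$ has at most one open edge, so an open path from $o$ to $B$ must avoid $K$. Such a path would have been open before the changes without visiting $u$, which is impossible. Hence $\kappa$ is pivotal.

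We have changed boundedly many variables near $u$, and no $\alpha_\kappa$ went from 0 to 1. Therefore $\Pp[e\text{ is pivotal}]$ is at most a constant times the expected number of pivotal cells meeting $B_{2N}(u)$. Summing over $e$ gives $\partial_q\theta^\pm\le C|\partial_t\theta^\pm|$, with $C=C(\eps,N,\Delta)$. Set $\delta:=\min(s/C,\eps/2)$. Then $\theta^+$ does not decrease along the segment from $(p+\delta,0)$ to $(p,s)$, and $\theta^-$ does not increase along the segment from $(p-\delta,0)$ to $(p,s)$.
\end{proof}

\subsection{Comparing the two graphs}

Set $s:=\eps^{\Delta^{N+2}}$. Under $\Pp_p$, every configuration on the edges of a ball of radius $N$ has probability at least $s$.

\begin{lemma}\label{lem:compare}
\textup{(i)} If $\X=\Hh$ and $\pi(x)=o$, then $\Pp_p[x\lr\pi^{-1}(B)]\ge\theta^+(p,s)$.

\textup{(ii)} If $\X=\G$, then the lifted exploration of $\Hh$ from $o$ satisfies $\Pp_p[L\cap B\neq\varnothing]\le\theta^-(p,s)$.
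\end{lemma}

\begin{proof}
It suffices to prove the inequalities for each fixed choice of marks. Let $D$ be the finite set of edges that have exactly one endpoint in some selected cell. Selected cells are at distance at least 2 from each other, so no edge of $D$ lies inside one of them.

Given $\omega|_D$, form a multigraph $\X'$ by replacing each selected and sealed cell $\kappa=(K,a,b)$ with a single edge from $a$ to $b$. Put $r_\kappa:=\Pp_p[a\lr b\text{ in }K]$. The conditional probability of $\mathcal E^\pm$ is the probability that $o\lr B$ for an independent percolation on $\X'$. In it, edges of $D$ keep their states and the other old edges have parameter $p$. The edge replacing $\kappa$ has parameter at most $r_\kappa+s$ for the sign $+$, and at least $r_\kappa-s$ for the sign $-$.

(i) We first show that, for every cell and every $y$ over $a$,
\begin{equation}\label{eq:cellgain}
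\Pp_p\big[y\lr\pi^{-1}(b)\text{ in }\pi^{-1}(K)\big]\ge r_\kappa+s .
\end{equation}
The lifted exploration of $K$ from $y$ queries only edges of $B_N(y)$, and it reaches $\pi^{-1}(b)$ with probability $r_\kappa$. By Lemma~\ref{lem:miss}, there is a configuration on these edges in which it fails although the connection exists. This gives \eqref{eq:cellgain}, and the same bound holds with $a$ and $b$ exchanged.

Let $\mu$ be the law on configurations of $\G$ under which all lifts of each $f\in D$ share one state $\omega_f$. These states and those of all other edges are independent with parameter $p$. Let $\mathcal F$ be the event that some open path from $x$ to $\pi^{-1}(B)$ uses at most one lift of each edge of $D$.

Condition on $\omega|_D$ and explore the cluster of $o$ in $\X'$, lifting it from $x$ as above. To test the edge that replaces a cell, starting from a vertex $y$ over $a$, check whether $y\lr\pi^{-1}(b)$ in $\pi^{-1}(K)$. If so, take a vertex thus reached as the lift of $b$. Distinct tests use disjoint sets of edges. By \eqref{eq:cellgain}, given the past, each test succeeds with probability at least the parameter of the tested edge. The explored set therefore stochastically dominates the cluster of $o$ in $\X'$, and $\mu[\mathcal F]\ge\Pp[\mathcal E^+]$.

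We pass from $\mu$ to $\Pp_p$ by McDiarmid's argument \cite{McD}; compare \cite[Theorem~1.1]{MPR}. Make the lifts of the edges $f\in D$ independent, one $f$ at a time. Given all other edges, either $\mathcal F$ is determined, or it is the event that some edge in a certain non-empty set of lifts of $f$ is open. This has probability $p$ before the change and at least $p$ after it. Hence $\Pp_p[\mathcal F]\ge\mu[\mathcal F]$.

(ii) In each selected cell $\kappa$, fix twin edges $e_\kappa,e'_\kappa$ that lie on paths from $a$ to $b$ in $K$. Obtain $\tilde\omega$ from $\omega$ by giving $e'_\kappa$ the state of $e_\kappa$ whenever $\kappa$ is selected and sealed. Conditioning on $\omega|_D$ shows that, on any set of edges containing no two twins, $\tilde\omega$ is i.i.d.\ with parameter $p$. So $L$ has the same law in $\tilde\omega$ as in $\omega$.

Call a selected and sealed cell crossed if it contains an $\tilde\omega$-open path from $a$ to $b$ that does not use both $e_\kappa$ and $e'_\kappa$. If $L$ meets $B$, then some $\tilde\omega$-open path without twin edges joins $o$ to $B$. Thus $o\lr B$ in $\X'$, where the edge replacing a cell is declared open when the cell is crossed. Given $\omega|_D$, the edges of $\X'$ are independent. It remains to show that $\kappa$ is crossed with probability at most $r_\kappa-s$.

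Fix the other edges of $K$, and let $g(i,j)$ be the indicator that $a\lr b$ in $K$ when $e_\kappa,e'_\kappa$ have states $i,j$. Let $\xi,\xi'$ be independent Bernoulli variables of parameter $p$. The conditional probability of crossing is
\[
\max\big(\E g(\xi,0),\E g(0,\xi)\big)\le\E g(\xi,\xi').
\]
When the other open edges of $K$ form the set $W$ of Lemma~\ref{lem:sp}, the two sides differ by $p^2$ in the series case and by $p(1-p)$ in the parallel case. After averaging, they differ by at least $\eps^{|E(K)|}\ge s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cells}]
Let $\mathcal A$ be the event that an open path of far edges, possibly of length 0, joins $B_{N+1}(o)$ to a vertex within distance $N+1$ of $B$. It holds if $o\lr B$. Conversely, on $\mathcal A$, one can join $o$ to $B$ by opening at most $2N+2$ edges that are not far. So for any product measure with all parameters at least $\eps/2$,
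\begin{equation}\label{eq:ends}
c\,\Pp[\mathcal A]\le\Pp[o\lr B]\le\Pp[\mathcal A],\qquad c:=(\eps/2)^{2N+2}.
\end{equation}

If $\X=\Hh$, Lemmas~\ref{lem:ag} and~\ref{lem:compare} give $\Pp_p[x\lr\pi^{-1}(B)]\ge\theta(p+\delta)$. Letting $E_0$ increase to the set of all far edges and using \eqref{eq:ends}, we obtain \eqref{eq:gain}. Taking for $B$ the complement of a growing ball yields
\[
\Pp_p[x\lr\infty]\ge c\,\Pp_{p+\delta}[\pi(x)\lr\infty].
\]

If $\X=\G$, let $B$ be the complement of $B_n(o)$ and let $E_0$ consist of all far edges. The same lemmas and \eqref{eq:ends} give $c\,\Pp_p[L\cap B\ne\varnothing]\le\Pp_{p-\delta}[o\lr B]$. As $n\to\infty$, this becomes
\[
\Pp_{p-\delta}[o\lr\infty]\ge c\,\Pp_p[\pi(o)\lr\infty].
\]

Bounded degree ensures that $p_c(\Hh)>0$. If $p_c(\Hh)<1$, choose $\eps$ with $p_c(\Hh)\in(\eps,1-\eps)$. In both cases we get $p_c(\G)<p_c(\Hh)$.
\end{proof}

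\section{Proof of Proposition~\ref{prop:gates}}\label{sec:gates}

We have $0<p_c(\G)\le p_c(\Hh)<1$. Choose $\eps$ so that both thresholds lie in $(\eps,1-\eps)$. In this section $p\in[\eps,1-\eps]$, and $c,C$ are positive constants that depend only on $\pi$ and $\eps$.

Write $\tau(u,v):=\Pp_p[u\lr v]$ and $\chi_\X(p):=\sup_u\sum_v\tau(u,v)$. For a branch $T$ at a gate $z$, set $\chi_T(p):=\sum_{v\in T}\tau(z,v)$. We use two standard facts. First, on a quasi-transitive graph, $\chi(p)<\infty$ for all $p<p_c$, see \cite{AB,AV}. Second, on any infinite graph of degree at most $\Delta$,
\begin{equation}\label{eq:an}
\chi(p)<\infty\quad\Longrightarrow\quad p_c\ge p+\frac{1-p}{\Delta\chi(p)} .
\end{equation}
This goes back to \cite{AN}. To see it, realise $(p+\delta)$-percolation by adding independent edges of density $\delta/(1-p)$. Splitting a path at the added edges and applying the BK inequality gives $\chi(p+\delta)\le\sum_{k\ge0}\chi(p)^{k+1}(\Delta\delta/(1-p))^k$.

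\subsection{Branches}

Let $T,T'$ be branches at distinct gates $z,z'$, with $z\notin T'$. The connected set $T'\cup\{z'\}$ avoids $z$. Hence $T'\subset T$ if $z'\in T$, and $T'\cap T=\varnothing$ otherwise. We use this repeatedly.

\begin{lemma}\label{lem:branch}
Let $\X$ be a quasi-transitive graph with a gate.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is $M_1$ such that every vertex is within distance $M_1$ of a gate. If the vertex lies in a branch $T$, the gate can be chosen in $T$.
\item Every branch $T$ satisfies $\chi_T(p)\ge c\,\chi_\X(p)$.
\item Assume that $p_c(\X)<1$. For every $R$ there is $r\ge R$ with the following property. Given a vertex $u$, a geodesic $\gamma$ starting at $u$ and an edge $f$ of $\X^\circ$ in $B_R(u)$, some path in $B_r(u)$ through $f$ has as its ends two gates outside $\gamma\cup B_R(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For some $m$, every ball of radius $m$ meets every orbit, hence contains a gate. Let $T$ be a branch at $z$. Any vertex of $T$ is within distance $2m+1$ of some $v\in T$ with $d(v,z)>m$, and then $B_m(v)\subset T$.

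(ii) There are finitely many branches up to automorphism, so we may fix one branch $T$, at $z$. By the Harris inequality and quasi-transitivity, it suffices to show that $\sum_v\tau(z,v)\le C\chi_T(p)$. As in (i), there is an automorphism $g$ with $gz\in T$. The number $\lambda:=\tau(z,gz)$ is bounded away from 0 and 1, uniformly in $p$.

If $z\in gT$, then $gT$ contains the connected set $\X\setminus T$. The Harris inequality gives $\tau(z,v)\le\lambda^{-1}\tau(gz,v)$, so $\sum_v\tau(z,v)\le(1+\lambda^{-1})\chi_T(p)$.

Otherwise $gT\cup\{gz\}\subset T$. Put $T_n:=g^{-n}T$ and $z_n:=g^{-n}z$, so that $T_n\cup\{z_n\}\subset T_{n+1}$. Every path from $z$ to a vertex outside $T_n$ visits $z_0,\dots,z_n$ in this order. Hence the sets $T_n$ exhaust $\X$, and for $v\in T_{n+1}\setminus T_n$,
\[
\tau(z,v)=\lambda^n\tau(z_n,v)\le\lambda^{n-1}\tau(z_{n+1},v).
\]
It follows that $\sum_v\tau(z,v)\le\big(1+\sum_{n\ge0}\lambda^{n-1}\big)\chi_T(p)$.

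(iii) Consider the block $K$ of $\X^\circ$ that contains $f$, that is, the maximal connected subgraph containing $f$ and having no cut vertex. As $\X^\circ$ has a cut vertex, $K$ contains a gate $z_1$. It contains a second gate $z_2$. Indeed, otherwise $K\setminus\{z_1\}$ would be the trace on $\X^\circ$ of a branch without gates, against (i). Some path in $K$ joins $z_1$ to $z_2$ through $f$. For $i=1,2$, take a branch $T_i$ at $z_i$ that avoids $K$. These two branches are disjoint.

Each $T_i$ contains two gates outside $B_R(u)$ at the same distance from $u$. If not, (i) would give $|T_i\cap B_n(u)|=O(n)$. Since $T_i$ contains a ball of radius $n$ within distance $O(n)$ of $u$, the graph $\X$ would have linear growth. It would then have infinitely many spheres of bounded size around $u$, and $p_c(\X)$ would be 1.

Any geodesic from $u$ misses one of these two gates, and we extend the path inside $T_i$ to that gate. The four candidate paths depend only on $(u,f)$, and there are finitely many such pairs up to automorphism.
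\end{proof}

\begin{lemma}\label{lem:branchmiss}
There is $N$ such that the following holds. Let $T$ be a branch of $\X$ at a gate $a$, and let $y\in\varphi^{-1}(a)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are a set $Z$ of gates in $T\cap B_N(a)$ and twin routes $\gamma,\gamma'$ from $y$ to $\varphi^{-1}(Z)$, of length at most $N$ and contained in $\{y\}\cup\varphi^{-1}(T)$.
\item Consider a lifted exploration started outside $\varphi^{-1}(T)$. Let $A$ be an event that does not depend on the edges meeting $\varphi^{-1}(T)$, and on which $L\cap\varphi^{-1}(a)\subset\{y\}$. Given $A$, with probability at least $c$, there is an open route from $y$ to $\varphi^{-1}(Z)$ in $\gamma\cup\gamma'$ while $\varphi(L)\cap Z=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $R$ from (T) and $r$ from Lemma~\ref{lem:branch}(iii). Take a geodesic from $a$ to a vertex $u\in T$ with $d(a,u)=r+1$, so that $B_r(u)\subset T$. Lift it from $y$, and call the last vertex $y'$. Let $P$ be the union of this lift and $B_R(y')$, and let $e,e'$ be twin edges in $B_R(y')$ given by (T).

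Lemma~\ref{lem:branch}(iii) provides paths through $\varphi(e)$ and $\varphi(e')$ whose ends are gates outside $\varphi(P)$. Let $Z$ be the set of these ends. Lift the two paths through $e$ and $e'$, and apply Lemma~\ref{lem:route}.

(ii) Let $F$ be the set of edges that meet $\varphi^{-1}(T)\cap B_N(y)$. Condition on a configuration outside $F$ for which $A$ holds. The configuration on $F$ given by Lemma~\ref{lem:miss} has probability at least $\eps^{|F|}\ge c$. Suppose that in it $\varphi(L)$ meets $Z$. Since $L$ can enter $\varphi^{-1}(T)$ only from $y$, some route from $y$ to $\varphi^{-1}(Z)$ in $\{y\}\cup\varphi^{-1}(T)$ consists of queried open edges. By induction along this route, each of its edges is in $F$, hence in $\gamma\cup\gamma'$. This contradicts Lemma~\ref{lem:miss}.
\end{proof}

\subsection{The case $\X=\G$}

Let $p<p_c(\G)$ and $x\in V(\G)$. Let $\mathcal C$ be the cluster of $x$, and run the lifted exploration of $\Hh$ from $x$. At each gate $z$, fix a branch $T_z$ that does not contain $x$. Say that $z$ is \defini{missed} if $z\in\mathcal C\setminus L$ and $d(z,L)\le M_1+N$.

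For a gate $a$, let $A_a$ be the event that $a\in\mathcal C$ and $L$ meets $B_{M_1}(a)$. When the exploration first meets this ball, no edge inside it has been queried. So $\Pp_p[A_a]\ge\eps^{M_1}\Pp_p[L\cap B_{M_1}(a)\neq\varnothing]$. These balls cover $\G$, whence $\sum_a\Pp_p[A_a]\ge c\,\E|L|$.

The event $A_a$ does not depend on the edges that meet $T_a$. By Lemma~\ref{lem:branchmiss}, given $A_a$, some gate in $B_N(a)$ is missed with probability at least $c$. Therefore
\[
\sum_z\Pp_p[z\text{ is missed}]\ge c\,\E|L| .
\]

Whether $z$ is missed does not depend on the edges that meet $T_z$. Given that it is, $\mathcal C\cap T_z$ thus has expected size $\chi_{T_z}(p)\ge c\chi_\G(p)$. Suppose that $z\ne z'$ are missed and that $T_z$ meets $T_{z'}$. Then one gate lies in the branch of the other, say $z'\in T_z$. As $z$ separates $z'$ from $L$, we get $d(z,z')\le M_1+N$. So each vertex lies in $T_z$ for boundedly many missed gates $z$, and
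\[
\chi_\G(p)\ge\E|\mathcal C|\ge c\,\chi_\G(p)\,\E|L| .
\]

Since $\chi_\G(p)$ is finite, $\E|L|\le C$. As $x$ was arbitrary, this means that $\chi_\Hh(p)\le C$ for all $p\in[\eps,p_c(\G))$. Letting $p\uparrow p_c(\G)$ in \eqref{eq:an}, we get $p_c(\Hh)>p_c(\G)$.

\subsection{The case $\X=\Hh$}

Here the overlooked branches will form a supercritical branching process. Let $p<p_c(\Hh)$, and let $T$ be a branch at a gate $z$. Take a maximal set of gates in $T$ with mutual distances larger than $2N$. By Lemma~\ref{lem:branch}(i), every vertex of $T$ is within distance $M_1+2N$ of this set. By the Harris inequality and Lemma~\ref{lem:branch}(ii), it has a finite subset $S_T$ such that
\[
\sum_{a\in S_T}\tau(z,a)\ge c\,\chi_\Hh(p).
\]
There are finitely many branches up to automorphism, so we can arrange that $|S_T|\le n$ for all $T$, with $n=n(p)$. At every gate $b\in T$, fix a branch $T_b$ that does not contain $z$. Then $T_b\subset T$.

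An individual is a pair $(x,T)$, where $T$ is a branch and $x$ lies over its gate $z$. To find its children, run the lifted exploration of $T\cup\{z\}$ from $x$. It is almost surely finite. For each $y\in L$ over some $a\in S_T$, take $Z,\gamma,\gamma'$ from Lemma~\ref{lem:branchmiss} applied to $T_a$ and $y$, and reveal the edges of $\gamma\cup\gamma'$. Suppose that $\pi(L)\cap Z=\varnothing$ and that these edges contain an open route. Then pick one such route, let $x'$ be its last vertex and $b:=\pi(x')$, and declare $(x',T_b)$ a child.

There are at most $n$ children, and each of their vertices is connected to $x$. By Lemma~\ref{lem:branchmiss}(ii) with $A=\{y\in L\}$, the mean number of children is at least $c\sum_{a\in S_T}\tau(z,a)$. By \eqref{eq:an}, $\chi_\Hh(p)\to\infty$ as $p\uparrow p_c(\Hh)$. So we can fix $p<p_c(\Hh)$ such that this mean is at least 2 for every individual.

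Let $(x',T_b)$ be a child. We check that no revealed edge meets $\pi^{-1}(T_b)$. This is true for the exploration, because $b\notin\pi(L)$. The routes start in $L$, hence outside $\pi^{-1}(T_b)$. Those attached to the same $a$ stop when they reach $\pi^{-1}(b)$. The others never reach it, by the spacing of $S_T$.

In particular, the gates of distinct children are distinct, and none lies in the branch of another child. So no edge meets the preimages of the branches of two distinct children. An individual $(x,T)$ reveals only edges that meet $\pi^{-1}(T)$. By induction, the individuals of one generation use disjoint sets of unrevealed edges, so they reproduce independently given the past.

If $0\le\xi\le n$ and $\E\xi\ge2$, convexity gives $\E\lambda^\xi\le1-\frac2n(1-\lambda^n)\le\lambda$ for some $\lambda=\lambda(n)\in(0,1)$. Start from one individual and let $Y_k$ be the size of generation $k$. Then $(\lambda^{Y_k})$ is a supermartingale, so the process survives with probability at least $1-\lambda$. The gates along a line of descent are distinct, so survival yields an infinite cluster in $\G$. Hence $p_c(\G)\le p<p_c(\Hh)$. \qed

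\section{Proof of Theorem~\ref{thm:counter}}\label{sec:counter}

We first cover a long path by a graph in which twins are everywhere, but which is only subexponentially easier to cross. We then build a graph $\Hh$ whose threshold is decided by such paths alone.

\paragraph{Ladders} Let $n,j\ge1$. A \defini{diamond} consists of two binary trees of depth $j$ glued along their leaves. The \defini{ladder} $\Lambda_{n,j}$ consists of two paths $a_0,\dots,a_n$ and $b_0,\dots,b_n$, together with one diamond with roots $a_i$ and $b_i$ for each $i$. Give a vertex of the $i$-th diamond the height $i+d$, where $d$ is its distance to $a_i$ in the diamond. Thus $a_i$ has height $i$ and $b_i$ has height $i+2j$.

Edges join consecutive heights. Every vertex but $b_n$ has a higher neighbour, and every vertex but $a_0$ has a lower one. So the height is a weak covering map onto a path of length $n+2j$, and the fibres of its two ends are $\{a_0\}$ and $\{b_n\}$.

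Every other vertex has a twin at distance 2. For an inner vertex of a diamond, take its sibling in one of the two trees. For $a_i$ with $i\ge1$, take a child of $a_{i-1}$. For $b_i$ with $i<n$, take a child of $b_{i+1}$.

We claim that, for $q\le\frac14$,
\begin{equation}\label{eq:ladder}
\Pp_q[a_0\lr b_n]\le q^n(1+2^{-j})^{n+1}.
\end{equation}
For each $i<n$, the two edges $\{a_i,a_{i+1}\}$ and $\{b_i,b_{i+1}\}$ form a cut between $a_0$ and $b_n$. A path between these vertices crosses it an odd number of times, so uses exactly one of the two edges. The $n$ edges thus used are determined by the set of diamonds that the path crosses. A diamond can be crossed only if $a_i$ is connected to a leaf inside its own tree, which has probability at most $(2q)^j\le2^{-j}$. Summing over all sets of diamonds gives \eqref{eq:ladder}.

\paragraph{The graphs} There is $p_0<1$ such that, for $p\ge p_0$, any two vertices of any square box of $\Z^2$ are connected inside the box with probability at least $\frac12$. This is the Peierls argument. A minimal set of $m$ edges separating the two vertices is a dual path or circuit passing within distance $O(m)$ of one of them, so there are at most $C^m$ such sets.

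Fix an integer $k$ such that $p_*:=4^{-1/k}\ge p_0$. Fix positive integers $j_n$ with $j_n\to\infty$ and $j_n/n\to0$. A box of generation $n$ is a copy of $\{1,\dots,2^n\}^2$, with one corner called its entrance.

To build $\Hh$, start with one box of generation 1. To each of the $4^n$ vertices of each box of generation $n$, attach a path of length $k(n+2j_n)$ that ends at the entrance of a new box of generation $n+1$.

Obtain $\G_0$ from $\Hh$ by replacing each such path with a copy of $\Lambda_{n,j_n}$ in which every edge is subdivided into $k$ edges. The vertices $a_0$ and $b_n$ take the places of the two ends. Finally, let $\G$ consist of two copies of $\G_0$, with an edge between the two copies of each box vertex.

All degrees are at most 11. The map $\pi$ that forgets the copy and sends ladders to paths according to height is a weak covering map. Over a path leaving a box of generation $n$, its fibres have at most $6\cdot2^{j_n}$ points. Box vertices have a twin at distance 1, and all other vertices have one within distance $4k$. So the fibres are finite and tame. Since $p_c(\G)\le p_c(\Hh)$, it remains to prove the following two bounds. Write $q:=p^k$.

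\paragraph{Proof that $p_c(\G)\ge p_*$} Let $p<p_*$, so that $q<\frac14$. A path of $\G$ that goes from over the first box to over another box must cross one of the two ladders above each connecting path of $\Hh$ on the way. By \eqref{eq:ladder}, the expected number of boxes of generation $m+1$ that can be reached by an open path is at most
\[
\prod_{n=1}^m 2\,(4q)^n(1+2^{-j_n})^{n+1}.
\]
The factors tend to 0 because $4q<1$ and $j_n\to\infty$, and so does the product. As the fibres are finite, an infinite cluster meeting the preimage of the first box would reach all generations. So $\G$ does not percolate at $p$.

\paragraph{Proof that $p_c(\Hh)\le p_*$} Let $p>p_*$. Inside a box of generation $n$, the cluster of the entrance has expected size at least $4^n/2$. It therefore has at least $4^{n-1}$ vertices with probability at least $\frac13$. On this event, the number of fully open paths leading from it to the next generation dominates a binomial variable of mean $4^{n-1}q^{n+2j_n}$. This mean tends to infinity, because $4q>1$ and $j_n=o(n)$.

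So for all large $n$, an entrance of generation $n$ is connected to at least five entrances of the next generation with probability at least $\frac14$. By comparison with a Galton--Watson process of mean $\frac54$, the graph $\Hh$ percolates at $p$. \qed

\section{Deriving the corollaries from Theorem~\ref{thm:main}}\label{sec:coro}

The next lemma adapts the counting of balls in \cite[Lemma~7.2]{MS}.

\begin{lemma}\label{lem:rigid}
Let $\pi$ be a weak covering map between infinite quasi-transitive graphs. The following are equivalent: \textup{(1)} $\pi$ does not have dense twins; \textup{(2)} $\G^\circ$ and $\Hh^\circ$ are isomorphic; \textup{(3)} $\pi$ is injective on $\G^\circ$.
\end{lemma}

\begin{proof}
For a vertex $v$ of a core, write $B^\circ_n(v)$ for the intersection of $B_n(v)$ with that core. By Lemma~\ref{lem:core}, this is also the ball of radius $n$ in the core. Let $M$ be the constant of that lemma for $\Hh$. Clearly (3) implies (1).

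Assume (1). Every vertex of $\G$ is within distance $M$ of $\pi^{-1}(\Hh^\circ)$. So for every $n$ there is $x$ over $\Hh^\circ$ such that $\pi$ is injective on $B^\circ_{n+3M+1}(x)$. By \eqref{eq:corelift} and \eqref{eq:pocket}, $\pi$ maps $B_n^\circ(x)$ into $B^\circ_n(\pi(x))$. Lifting geodesics shows that it maps onto this ball. Injectivity shows that edges are sent to edges, and also that every edge of the image lifts to an edge between the corresponding vertices.

The two balls are thus isomorphic as rooted graphs. There are finitely many orbits, so one pair of roots works for all $n$. Local finiteness then gives (2).

Assume (2), and fix a vertex $x_0$ of $\G$. Choose $m$ such that every ball of radius $m$ in $\Hh$ meets every orbit. For each $n$, there is $x\in B_m(x_0)$ such that $\pi(x)$ maximises $|B_n^\circ(\cdot)|$ over $\Hh^\circ$. By (2), we have $|B^\circ_n(x)|\le|B^\circ_n(\pi(x))|$. But $\pi(B^\circ_n(x))$ contains $B^\circ_n(\pi(x))$, so $\pi$ is injective on $B^\circ_n(x)$. Letting $n\to\infty$ gives (3).
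\end{proof}

\begin{proof}[Proof of Corollaries~\ref{coro:iff} and~\ref{coro:group}]
If $\Hh$ is finite, then (i), (ii) and (iii) all fail and $p_c(\G)<1=p_c(\Hh)$. Otherwise (ii) and (iii) are equivalent by Lemma~\ref{lem:rigid}. They imply (i), because by Lemma~\ref{lem:core} the infinite clusters of a graph correspond bijectively to those of its core. If they fail, then $\pi$ has dense twins and Theorem~\ref{thm:main}(a) gives $p_c(\G)<p_c(\Hh)$.

For Corollary~\ref{coro:group}, the quotient map is a weak covering map. As $\Gamma$ preserves $\G^\circ$, this map is injective on $\G^\circ$ if and only if $\Gamma$ fixes $\G^\circ$ pointwise.
\end{proof}

\section{Proof of Theorem~\ref{thm:pu}}\label{sec:pu}

We use the following theorem, due to Lyons and Schramm \cite{LS} in the unimodular case and to Tang \cite[Theorem~1.3]{Tang} in general. On every infinite quasi-transitive graph,
\begin{equation}\label{eq:pu}
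p_u=\inf\Big\{p:\ \inf_{x,y}\Pp_p[x\lr y]>0\Big\}.
\end{equation}

Fix a vertex $v$ of $\Hh$, and let $F$ be its fibre. By the Harris inequality,
\[
\Pp_p[x\lr y]\ge\Pp_p[x\lr F]\;\Pp_p[y\lr F]\;\Pp_p[F\text{ lies in one cluster}].
\]
The last factor is positive for $p>0$, since $F$ is finite. So $p_u(\G)\le p$ as soon as $\inf_x\Pp_p[x\lr F]>0$. The lifted exploration shows that $\Pp_p[x\lr F]\ge\Pp_p[\pi(x)\lr v]$, and \eqref{eq:pu} now gives $p_u(\G)\le p_u(\Hh)$.

If $\pi$ is injective on $\G^\circ$, then the cores are isomorphic by Lemma~\ref{lem:rigid}, and $p_u(\G)=p_u(\Hh)$.

Suppose that $\pi$ is not injective on $\G^\circ$ and that $p_u(\G)<1$. We may assume that $p_u(\Hh)<1$. Then $\Hh$ has no gate. Indeed, otherwise Lemma~\ref{lem:branch}(i) would give a decreasing sequence of branches, at distinct gates $z_0,z_1,\dots$, and for every $p<1$,
\[
\Pp_p[z_0\lr z_n]=\prod_{i<n}\Pp_p[z_i\lr z_{i+1}]\le\big(1-(1-p)^\Delta\big)^n\longrightarrow0,
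\]
where $\Delta$ is the maximal degree. This contradicts \eqref{eq:pu}.

By Lemmas~\ref{lem:rigid}, \ref{lem:T} and~\ref{lem:enough}, $\Hh$ has enough cells. Choose $\eps$ with $p_u(\Hh)\in(\eps,1-\eps)$, take $c,\delta$ from Proposition~\ref{prop:cells}, and pick $p\ge\eps$ with $p<p_u(\Hh)<p+\delta$. By \eqref{eq:gain} and \eqref{eq:pu},
\[
\inf_x\Pp_p[x\lr F]\ge c\,\inf_u\Pp_{p+\delta}[u\lr v]>0 .
\]
Hence $p_u(\G)\le p<p_u(\Hh)$. \qed

\end{document}
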